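\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
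\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\medbox}[1]{\fbox{\rule[-10pt]{0pt}{25pt}$\;\;\displaystyle{#1}\;\;$}}

\title{Hidden symmetries of spinning particles\\ and of gravitational perturbations\\
on rotating black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetries of particles and fields with spin on the Kerr--NUT--(A)dS spaces of
dimension $n\geq4$. We begin with the classical problem. The curvature of these spaces is the
Hessian of an invariant function on the orthogonal Lie algebra, and a shift of argument then
produces a Poisson commuting family on the supercotangent bundle. This proves the integrability
of the spinning particle in every dimension, as conjectured by Kubiz\v{n}\'ak and Cariglia.

Next, we quantize the quadratic members of the family and compute their commutators exactly. On an
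Einstein background, these vanish on spinors, forms, vector-spinors and symmetric $2$-tensors. As a
result, the linearized Einstein equations on a rotating black hole admit a complete set of
commuting symmetry operators, of order at most two, in all dimensions. Their joint solutions are
given by an integrable system of ordinary differential equations.
\end{abstract}

\section{Introduction}

The motion of particles and waves around a Kerr black hole is solvable because of a symmetry which
is not an isometry. Classically it is Carter's quadratic constant of motion \cite{Car68}, and for
gravitational waves it underlies Teukolsky's separation of variables \cite{Teu73}. Its geometric
source is a closed conformal Killing--Yano $2$-form.

Rotating black holes exist in every dimension. The Myers--Perry metrics, completed by a cosmological
constant and NUT parameters, form the Kerr--NUT--(A)dS family \cite{CLP06}, and all of them carry
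such a $2$-form \cite{KF07}. The consequences have been worked out one spin at a time, see the
survey \cite{FKK17}. The geodesic flow is integrable \cite{PKVK07}. The Klein--Gordon and Dirac
operators belong to complete commuting families \cite{SK08,CKK11}. The Maxwell and $p$-form
equations have been separated by means of an ansatz due to Lunin \cite{Lun17,KFK18,Lun19}.

Two problems have resisted this program. The principal one concerns spin $2$: does the hidden
symmetry act on gravitational perturbations? In dimension four it does, and several symmetry
operators are known, see \cite{AB19,Mei23}. For $n\geq5$, Teukolsky's method fails, since the
corresponding components of the Weyl tensor do not decouple \cite{DR11}. The reductions to ordinary
differential equations that we know of rely on additional isometries, as for static black holes or
coinciding angular momenta \cite{KI03,KLR06,OY10}. The second problem is classical. A spinning
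particle is described by adding Grassmann variables to the phase space, and Killing--Yano tensors
then act as supersymmetries \cite{GRH93}. Kubiz\v{n}\'ak and Cariglia found $n$ independent even
integrals for this system on Kerr--NUT--(A)dS, checked their involutivity for $n\leq7$, and
conjectured integrability for all $n$ \cite{KC12}.

Our point of departure is Michel's correspondence between the supercotangent bundle $\cM$ and the
spinor bundle \cite{Mic12}. There, momentum and spin are given the same degree, which defines the
Hamiltonian filtration, and the comoment of a conformal vector field is quantized by Kosmann's Lie
derivative. We apply this filtration to all tensor and spinor bundles at once, and go from
symmetries of degree one to symmetries of degree two. This answers both questions. Here is the plan
of the paper.

Section 2 contains the symbol calculus and recalls the Kerr--NUT--(A)dS geometry. It also introduces
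the \emph{level} of a bundle. Functions, spinors, differential forms, vector-spinors and $2$-tensors
have level at most $2$.

In Section 3, we show that the curvature derives from an invariant potential on the orthogonal Lie
algebra. Shifting its argument in the direction of the spin, we get functions $I_{\lambda,m}$ on
phase space, polynomial in a parameter $\lambda$, whose Poisson brackets are given by a closed
formula. On the supercotangent bundle we obtain the following.

\begin{thm}\label{ThmA}
On the supercotangent bundle of a Kerr--NUT--(A)dS space, Einstein or not, the functions
$I_{\lambda,m}$ Poisson commute with one another, with the free Hamiltonian and with the
supercharge. The coefficients of $I_{\lambda,1}$ and $I_{\lambda,2}$ extend the $n$ independent
integrals of the geodesic flow.
\end{thm}

In Section 4, we quantize $I_{\lambda,2}$ by an explicit second-order operator $\cK_\lambda$. Its
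principal symbol generates the Killing tensors, and $\cK_0=\Delta$ is minus the Lichnerowicz
Laplacian. Our main result is next. There, $\sL_{\kappa_\mu}$ is the Lie derivative along the
generating series $\kappa_\mu$ of the commuting Killing fields.

\begin{thm}\label{ThmB}
Let $(M,g)$ be an Einstein Kerr--NUT--(A)dS space of dimension $n\geq4$. On every bundle of level at
most $2$, and for all $\lambda,\mu$,
$$
\medbox{[\cK_\lambda,\cK_\mu]=0,\qquad [\cK_\lambda,\sL_{\kappa_\mu}]=0.}
$$
Moreover, $\cK_\lambda$ commutes with every natural first-order operator between two such bundles.
In particular, it commutes with the Dirac, Maxwell, Rarita--Schwinger and linearized Einstein
operators, and with their gauge transformations.
\end{thm}

In Section 5, we show that this family is complete. It contains $n$ independent operators, and its
joint eigenvalue problem has finite rank. For gravitational perturbations this reads as follows,
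with $N=\lfloor n/2\rfloor$.

\begin{thm}\label{ThmC}
Under the same hypothesis, fix the eigenvalues of the Killing fields and $N-1$ separation constants.
The linearized Einstein equations in de Donder gauge then reduce to an integrable system of linear
ordinary differential equations in the $N$ non-cyclic coordinates, with linear conditions on its
initial data. Except for finitely many choices of the constants, there are at least $2^N n(n-3)/2$
independent local solutions modulo gauge.
\end{thm}

The factor $n(n-3)/2$ is the number of polarizations of the graviton. The system of
Theorem~\ref{ThmC} is a matrix system: we do not obtain a scalar master equation of Teukolsky type.
This question and a few others are discussed in Section 6.

Throughout, the metric has arbitrary signature and is used to identify vectors with covectors.
Repeated Latin indices are summed. Spinors are considered locally, or for a given spin structure.

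\section{Preliminaries}

We fix the algebraic notation, then describe the differential operators which act on all bundles
simultaneously, and finally recall what we need about the Kerr--NUT--(A)dS metrics.

\subsection{The level of a representation}

Let $E$ be a metric vector space of dimension $n\geq4$ and let $\fo$ be the Lie algebra of its skew
endomorphisms. We set $\la A,B\ra=-\frac12\tr(AB)$ for any two endomorphisms, and
$(u\wedge v)w=\la v,w\ra u-\la u,w\ra v$. For $A,B,C\in\fo$, we then have
\begin{equation}\label{pairing}
\la A,u\wedge v\ra=\la u,Av\ra,\qquad \la A,[B,C]\ra=\la[A,B],C\ra .
\end{equation}
The derivatives of a function on $\fo$ are seen as elements of $\fo$, as endomorphisms of $\fo$, or
as multilinear forms, by means of this pairing. The action of $A\in\fo$ on a representation $V$ of
the spin group is written $\widehat A$.

Let $\cN\subset\fo\otimes\bbC$ be the set of the $u\wedge v$ such that $u,v$ span a totally
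isotropic plane.

\begin{defi}
A representation, or the associated bundle, has level at most $\ell$ if $\widehat Z^{\,\ell+1}=0$ for
all $Z\in\cN$.
\end{defi}

Vectors and spinors have level $1$. Hence $2$-tensors and vector-spinors have level at most $2$. So
do forms of any degree, on which $\widehat Z$ is a sum of two commuting operators of square zero.

\begin{lem}\label{LemCartan}
Let $T$ be a symmetric $j$-linear form on $\fo$, with $j\geq2$. Suppose that, in its first two
arguments, $T$ satisfies the first Bianchi identity and has zero Ricci contraction. Then $T$ is a
linear combination of the forms $\la Z,\cdot\ra^{\otimes j}$, with $Z\in\cN$.
\end{lem}
\begin{proof}
The Bianchi identities say that $T$ annihilates the Pl\"ucker relations, so that it has the Young
symmetry $(j,j)$. All its traces vanish. Traceless tensors of this symmetry form an irreducible
module of $\mathrm O(n,\bbC)$, see \cite[\S15.4, \S19.5]{FH91}. The $Z^{\otimes j}$ span a nonzero
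submodule of it.
\end{proof}

\begin{lem}\label{LemLevel}
Let $V,W$ have level at most $2$ and let $\pi:E\otimes V\to W$ be equivariant. Then
$\pi(Zw\otimes\widehat Z^{\,2}\phi)=0$ for all $Z\in\cN$, $w\in E$ and $\phi\in V$.
\end{lem}
\begin{proof}
Write $Z=u\wedge v$ and choose a dual isotropic pair $u',v'$. The element
$H=u\wedge u'+v\wedge v'$ fixes $u$ and $v$, and is the semisimple element of an
$\mathfrak{sl}_2$-triple with $[H,Z]=2Z$. As $\widehat Z^{\,3}=0$, the eigenvalues of $H$ on $V$ and
$W$ lie in $[-2,2]$. But $Zw$ is a combination of $u$ and $v$, so the map
$\phi\mapsto\pi(Zw\otimes\widehat Z^{\,2}\phi)$ raises them by $5$.
\end{proof}

\subsection{Universal differential operators and their symbols}

Let $(M,g)$ be a pseudo-Riemannian manifold. Its curvature is the self-adjoint operator $R$ on
$\fo(TM)$ defined by $R(u\wedge v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\subsubsection{The Hamiltonian filtration}

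Let $\cD$ be the algebra of invariant differential operators on the bundle of spin frames. It is
generated by the functions, the covariant derivatives $\nabla_u$, and the operators $\widehat A$ for
sections $A$ of $\fo(TM)$. Each element of $\cD$ acts on all tensor and spinor bundles, and commutes
with the bundle maps induced by equivariant linear maps.

We filter $\cD$ by giving degree one to both $\nabla_u$ and $\widehat A$. On spinors, this is the
Hamiltonian filtration of \cite{Mic12}. By the Poincar\'e--Birkhoff--Witt theorem, the symbols are
the functions which are polynomial in the momentum $p\in TM$ and the spin $S\in\fo(TM)$. Those of
$\nabla_u$ and $\widehat A$ are $\la p,u\ra$ and $\la S,A\ra$. The commutator induces the Poisson
bracket
\begin{equation}\label{Poisson}
\{\varphi,\chi\}=\la\partial_p\varphi,\nabla\chi\ra-\la\partial_p\chi,\nabla\varphi\ra
+\la R(S),\partial_p\varphi\wedge\partial_p\chi\ra+\la S,[\partial_S\varphi,\partial_S\chi]\ra ,
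\end{equation}
where $\nabla\varphi$ is the gradient taken with $p$ and $S$ parallel.

A polynomial $T(S)$ in the spin alone is quantized by symmetrization, that is by the linear map
$T\mapsto\widehat T$ which sends $\la S,A\ra^j$ to $\widehat A^{\,j}$. The formal adjoint is the
anti-involution of $\cD$ that fixes functions and satisfies $\nabla_u^*=-\nabla_u-\dv u$ and
$\widehat A^*=-\widehat A$. It multiplies the symbols of degree $m$ by $(-1)^m$.

\subsubsection{Commutation with the covariant derivative}

For $D\in\cD$, we consider the operator $\sE(D)=D\nabla-\nabla D$, from the sections of a bundle $V$
to those of $TM\otimes V$.

\begin{lem}\label{LemE}
If $D$ has degree $m$ and symbol $\varphi$, then $\sE(D)$ is given by a vector-valued element of
$\cD$, independent of $V$. This element has degree at most $m$, and its symbol of degree $m$ is
\begin{equation}\label{e}
e(\varphi)=(\partial_S\varphi)\,p-\nabla\varphi-R(S)\,\partial_p\varphi .
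\end{equation}
\end{lem}
\begin{proof}
We have $\sE(DD')=D\,\sE(D')+\sE(D)D'$, and the action of $D$ on the extra factor $TM$ only
contributes terms of lower degree. Since $e$ is a derivation, it is enough to check the generators.
For a function $f$ we get $-\nabla f$. For $\widehat A$ we get $A\nabla-\widehat{\nabla A}$. For
$\nabla_u$, the component along $v$ is $\widehat{R(u\wedge v)}-\nabla_{\nabla_vu}$. All three agree
with \eqref{e}.
\end{proof}

A \emph{natural first-order operator} is a composition $\pi\circ\nabla$, with $\pi$ induced by an
equivariant linear map.

\subsubsection{The supercotangent bundle}

Let $\cM=T^*M\times_M\Pi TM$, with odd fiber coordinates $\xi$. Its polynomial functions are the
symbols of spinor differential operators for the Hamiltonian filtration \cite{Mic12}. The action of
$\cD$ on spinors therefore induces a Poisson morphism from functions of $(x,p,S)$ to functions on
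$\cM$. It replaces $S$ by a fixed constant multiple of $\xi\wedge\xi$. The free Hamiltonian is
$\la p,p\ra$, and the supercharge $\sQ=\la p,\xi\ra$ is the symbol of the Dirac operator. As the
latter is $\nabla$ followed by Clifford multiplication, Lemma~\ref{LemE} gives
\begin{equation}\label{Q}
\{\varphi,\sQ\}=\la e(\varphi),\xi\ra .
\end{equation}

\subsection{The Kerr--NUT--(A)dS spaces}\label{SecKerr}

Write $n=2N+\varepsilon$ with $\varepsilon\in\{0,1\}$. In coordinates $x_1,\dots,x_N$,
$\psi_0,\dots,\psi_{N-1+\varepsilon}$, the metric is
\begin{equation}\label{metric}
g=\sum_{\alpha=1}^N\left[\frac{U_\alpha}{X_\alpha}\,dx_\alpha^2
+\frac{X_\alpha}{U_\alpha}\Big(\sum_{j=0}^{N-1}\sigma_\alpha^{(j)}d\psi_j\Big)^2\right]
+\varepsilon\,\frac{c}{\sigma^{(N)}}\Big(\sum_{j=0}^{N}\sigma^{(j)}d\psi_j\Big)^2 .
\end{equation}
Here $U_\alpha=\prod_{\beta\neq\alpha}(x_\beta^2-x_\alpha^2)$, the $\sigma^{(j)}$ are the elementary
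symmetric polynomials in the $x_\beta^2$, and the $\sigma^{(j)}_\alpha$ are those which omit
$x_\alpha^2$. Each $X_\alpha$ is a function of $x_\alpha$ alone, and $c\neq0$ is a constant. We allow
all real forms of \eqref{metric}. The Lorentzian ones have $x_N=ir$, and $r$ is then used as a
coordinate. We work on the dense open set where the $x_\alpha^2$ are distinct and nonzero and the
$X_\alpha$ do not vanish. The black holes of \cite{CLP06} are the Einstein metrics of this family.

For $h\in\fo$ and $k\in E$, we introduce the polynomials
\begin{equation}\label{KJ}
K_\lambda(h)=\text{symmetric part of }\operatorname{adj}(1+\lambda h),\qquad
J_\lambda(h,k)=\la k,K_\lambda(h)k\ra ,
\end{equation}
where $\operatorname{adj}$ is the adjugate. Both are even in $\lambda$, and $K_\lambda(h)$ is a
polynomial in $h$. Up to a constant factor, $J_\lambda$ is the determinant of $1+\lambda h$ bordered
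by $k$. Row and column operations thus show that
\begin{equation}\label{shiftJ}
J_\lambda(h+u\wedge k,k)=J_\lambda(h,k),\qquad\text{hence}\qquad (\partial_hJ_\lambda)\,k=0 .
\end{equation}

We use the following known properties of \eqref{metric}, for which we refer to \cite{KF07,FKK17}.

\begin{enumerate}
\item The $2$-form $\sum_{\alpha,j}\sigma_\alpha^{(j)}x_\alpha\,dx_\alpha\wedge d\psi_j$ defines,
with a suitable sign, a section $h$ of $\fo(TM)$ such that
\begin{equation}\label{CKY}
\nabla_uh=u\wedge k,\qquad k=\partial_{\psi_0}.
\end{equation}
\item The eigenvalues of $h$ are the $\pm ix_\alpha$, and $0$ if $n$ is odd. The vector $k$ has a
nonzero component on each eigenline, so it is \emph{cyclic} for $h$.
\item The tensor $K_\lambda=K_\lambda(h)$ is a Killing tensor, and
$\kappa_\lambda:=K_\lambda k=\sum_j\lambda^{2j}\partial_{\psi_j}$. If $K^{(j)}$ is the coefficient of
$\lambda^{2j}$ in $K_\lambda$ and $j<N$, the value of $K^{(j)}$ on the covector
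$\sum\zeta_\alpha dx_\alpha$ is $\sum_\alpha\sigma_\alpha^{(j)}X_\alpha U_\alpha^{-1}\zeta_\alpha^2$.
For odd $n$, the last coefficient is $K^{(N)}=c^{-1}\partial_{\psi_N}\otimes\partial_{\psi_N}$.
\end{enumerate}

We also need the scalar case of our main theorem.

\begin{thm}[\cite{SK08}]\label{ThmSK}
For any functions $X_\alpha$, the operators $\nabla_aK_\lambda^{ab}\nabla_b$ commute with one another
on functions.
\end{thm}

Finally, we set $F=\nabla k$, that is $Fu=\nabla_uk$. Since $k$ is a Killing field, $F$ is skew and
$\nabla_uF=R(u\wedge k)$. Since $k$ preserves $h$ and $\nabla_kh=0$, we also have $[F,h]=0$.

\section{Classical hidden symmetries}

In this section the functions $X_\alpha$ are arbitrary, unless otherwise stated. We first encode the
curvature in a single function on $\fo$, and then construct the integrals of motion from it.

\subsection{The curvature potential}

The components of the curvature of \eqref{metric} are known to be given by derivatives of
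$\sum X_\alpha/U_\alpha$ \cite{HHOY07}. We need an invariant version of this fact. An orthonormal
frame allows us to view $h$ and $k$ as elements of $\fo$ and $E$.

\begin{prop}\label{PropU}
Over a small enough open set of $M$, the values of $h$ in all frames fill an open set
$\Omega\subset\fo$. There are invariant functions $\cX_\lambda$ on $\Omega$ such that
$\cX_\lambda(h)=J_\lambda(h,k)$ on $M$. The potential $\cU=-\frac12\cX_0$ satisfies
\begin{equation}\label{potential}
\medbox{F=\cU'(h),\qquad R=\cU''(h),\qquad \cX_\lambda'=-2K_\lambda\,\cU' .}
\end{equation}
\end{prop}
\begin{proof}
As $k$ is cyclic, an endomorphism which commutes with $h$ and annihilates $k$ is zero. We use this
remark repeatedly.

By \eqref{pairing}, it shows first that the elements $u\wedge k$ and $[A,h]$ span $\fo$. In view of
\eqref{CKY}, the matrix of $h$ is then a submersion from the frame bundle to $\fo$, so $\Omega$ is
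open. The function $J_\lambda(h,k)$ depends only on the $x_\alpha$, which are locally smooth
functions of the characteristic polynomial of $h$. This defines $\cX_\lambda$.

We now take the gradient of $\cX_\lambda(h)=J_\lambda(h,k)$ on $M$. By \eqref{shiftJ} and
\eqref{CKY}, we get $\cX_\lambda'(h)k=-2FK_\lambda k$. The gradient of an invariant function commutes
with $h$, and so does $FK_\lambda$. Hence $\cX_\lambda'(h)=-2K_\lambda F$. The case $\lambda=0$ gives
$F=\cU'(h)$, and the third identity follows on all of $\Omega$.

There remains to show that the self-adjoint operator $B=R-\cU''(h)$ vanishes. The Ricci identity
applied to \eqref{CKY} reads $[R(A),h]=[A,F]$. Differentiating $[\cU'(h),h]=0$ gives the same equation
for $\cU''(h)$. Thus $B(A)$ commutes with $h$ for all $A$. Besides,
$R(u\wedge k)=\nabla_uF=\cU''(h)(u\wedge k)$, so that
$\la u,B(A)k\ra=\la A,B(u\wedge k)\ra=0$. We conclude that $B(A)=0$.
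\end{proof}

The following Taylor expansion defines homogeneous polynomials $F_j(S)$ of degree $j$, with values in
$\fo$:
\begin{equation}\label{Fj}
F_t:=\cU'(h+tS)=\sum_{j\geq0}t^jF_j(S),\qquad F_0=F,\qquad F_1=R(S).
\end{equation}

\begin{cor}\label{CorU}
For $j\geq2$, the form $\cU^{(j)}(h)$ satisfies the first Bianchi identity in any two of its
arguments. If $g$ is Einstein and $j\geq3$, then at each point $\cU^{(j)}(h)$ is a linear combination
of the forms $\la Z,\cdot\ra^{\otimes j}$, with $Z\in\cN$.
\end{cor}
\begin{proof}
By Proposition~\ref{PropU}, $\cU''$ satisfies the Bianchi identity on the whole open set $\Omega$. In
the Einstein case, its Ricci contraction is constant there. We differentiate these two statements and
apply Lemma~\ref{LemCartan}.
\end{proof}

\begin{ex}
For $n=4$, the Einstein metrics have $X_\alpha=a_0+a_1x_\alpha^2+a_2x_\alpha^4-2b_\alpha x_\alpha$, and
$$
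\cU=\frac{a_1}2+\frac{a_2}2(x_1^2+x_2^2)-\frac{b_1+b_2}{2(x_1+x_2)}-\frac{b_1-b_2}{2(x_1-x_2)} .
$$
The last two terms are Newtonian potentials on the two simple factors of $\fo\otimes\bbC$.
\end{ex}

\subsection{The shift of argument}

Consider the invariant function $I_\lambda(h,k)=J_\lambda(h,k)-\cX_\lambda(h)$ on $\Omega\times E$. It
vanishes on the values that the pair $(h,k)$ takes on $M$. We shift this pair by the spin and the
momentum, and expand in $t$.

\begin{defi}
The symbols $I_{\lambda,m}$, homogeneous of degree $m\geq1$ in $(p,S)$, are defined by
\begin{equation}\label{DefI}
I_\lambda^t:=I_\lambda(h+tS,\,k-tp)=\sum_{m\geq1}t^mI_{\lambda,m}.
\end{equation}
\end{defi}

In flat space, this is the method of Mishchenko and Fomenko \cite{MF78} for the Lie algebra of
isometries. A link between that method and curvature operators was noticed in projective geometry
\cite{BKM09}. Here the shifted functions do not commute, but their brackets can be computed exactly.

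\begin{thm}\label{ThmBracket}
Let $y=\partial_kI_\lambda(h+tS,k-tp)$ and $y'=\partial_kI_\mu(h+sS,k-sp)$. As series in $t$ and $s$,
\begin{align}
\{I_\lambda^t,I_\mu^s\}&=\sum_{i,j\geq1}t^{i+1}s^{j+1}\,\la F_{i+j+1}(S),\,y\wedge y'\ra,\label{bracket}\\
e(I_\lambda^t)&=-\sum_{j\geq2}t^j\,F_j(S)\,y.\label{eI}
\end{align}
\end{thm}
\begin{proof}
Write $h_t=h+tS$, $k_t=k-tp$ and $a=\partial_hI_\lambda(h_t,k_t)$. Likewise, let
$a'=\partial_hI_\mu(h_s,k_s)$. We have $y=2K_\lambda(h_t)k_t$, and two identities:
\begin{equation}\label{two}
a\,k_t=F_t\,y,\qquad [h_t,a]+y\wedge k_t=0 .
\end{equation}
The first one comes from \eqref{shiftJ} and \eqref{potential}, as $F_t$ commutes with $h_t$. The
second one expresses the invariance of $I_\lambda$. The chain rule and \eqref{CKY} give
\begin{equation}\label{grads}
\partial_pI^t_\lambda=-t\,y,\qquad \partial_SI^t_\lambda=t\,a,\qquad
\nabla I^t_\lambda=ak-Fy=t\,ap+(F_t-F)y .
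\end{equation}
Inserting this in \eqref{e}, we get $e(I^t_\lambda)=-(F_t-F-tF_1)y$, which is \eqref{eI}.

Inserting it in \eqref{Poisson}, we get
$$
\{I_\lambda^t,I_\mu^s\}=ts\,\Theta+\big\la tsF_1-t(F_s-F)-s(F_t-F),\;y\wedge y'\big\ra ,
$$
where $\Theta=\la S,[a,a']\ra+\la y',ap\ra-\la y,a'p\ra$. Now $(t-s)S=h_t-h_s$ and
$(t-s)p=k_s-k_t$. By the second identity in \eqref{two},
$$
\la h_t,[a,a']\ra=-\la y,a'k_t\ra,\qquad \la h_s,[a,a']\ra=\la y',ak_s\ra .
$$
Four terms cancel in $(t-s)\Theta$, and the first identity in \eqref{two} leaves
$$
(t-s)\,\Theta=-\la y',ak_t\ra-\la y,a'k_s\ra=\la F_t-F_s,\,y\wedge y'\ra .
$$
Therefore
$$
\{I_\lambda^t,I_\mu^s\}=ts\,\Big\la\frac{F_t-F_s}{t-s}-\frac{F_t-F}{t}-\frac{F_s-F}{s}+F_1,\;y\wedge y'\Big\ra .
$$
In the first argument, $F_1$ and $F_2$ drop out, and $F_l$ has the coefficient
$\sum_{i=1}^{l-2}t^is^{l-1-i}$ for $l\geq3$. This is \eqref{bracket}.
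\end{proof}

For $t=s=0$, we have $y=2\kappa_\lambda$ and $y'=2\kappa_\mu$. The lowest order terms are thus
\begin{equation}\label{anomaly}
\medbox{\{I_{\lambda,2},I_{\mu,2}\}=4\,\la F_3(S),\kappa_\lambda\wedge\kappa_\mu\ra,\qquad
e(I_{\lambda,2})=-2\,F_2(S)\,\kappa_\lambda .}
\end{equation}

Let us make the first two integrals explicit. We denote by $\dot K_\lambda(S)$ and
$\ddot K_\lambda(S,S)$ the first and second derivatives of the polynomial $K_\lambda(h)$ in the
direction $S$. Differentiating $\la\partial_hJ_\lambda,u\wedge k\ra=0$ with respect to $k$, we obtain
\begin{equation}\label{skew}
\dot K_\lambda(u\wedge k)\,k=\tfrac12(\partial_hJ_\lambda)\,u\qquad\text{for all }h\in\fo,\ k,u\in E .
\end{equation}
Hence $\nabla\kappa_\lambda=\frac12\partial_hJ_\lambda+K_\lambda F$, and
$I_{\lambda,1}=-2\big(\la p,\kappa_\lambda\ra-\la S,\nabla\kappa_\lambda\ra\big)$. Up to the factor
$-2$, this is the symbol of $\sL_{\kappa_\lambda}=\nabla_{\kappa_\lambda}-\widehat{\nabla\kappa_\lambda}$,
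which is the Lie derivative on tensors and Kosmann's derivative on spinors. Next, \eqref{potential}
gives
\begin{equation}\label{I2}
I_{\lambda,2}=\la p,K_\lambda p\ra+\la S,L_\lambda^a\ra\,p_a+W_\lambda(S),
\end{equation}
where the $\fo$-valued vector field $L_\lambda$ and the quadratic form $W_\lambda$ are defined by
\begin{align}
\la S,L^a_\lambda\ra\,p_a&=-2\,\la\dot K_\lambda(S)k,\,p\ra,\label{L}\\
W_\lambda(S)&=\tfrac12\la k,\ddot K_\lambda(S,S)k\ra+\la K_\lambda R(S)+\dot K_\lambda(S)F,\,S\ra .\label{W}
\end{align}
The potential has disappeared from these formulas, which are polynomial in $h$, $k$, $F$ and $R$. In
particular, $I_{0,2}=\la p,p\ra+\la R(S),S\ra$.

\subsection{Integrability of the spinning particle}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
On $\cM$, the spin is a multiple of $\xi\wedge\xi$. For $j\geq2$, the polynomial $F_j(S)$ is obtained
by inserting $S$ in at least two arguments of $\cU^{(j+1)}$. This skew-symmetrizes four indices, so
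$F_j(S)=0$ on $\cM$ by Corollary~\ref{CorU}. The right-hand sides of \eqref{bracket} and \eqref{eI}
therefore vanish. By \eqref{Q}, the $I_{\lambda,m}$ commute with one another and with $\sQ$. For the
same reason $\la R(S),S\ra=0$, so $I_{0,2}$ is the free Hamiltonian. Finally, at $\xi=0$ the
functions $I_{\lambda,1}$ and $I_{\lambda,2}$ reduce to $-2\la p,\kappa_\lambda\ra$ and
$\la p,K_\lambda p\ra$. Their coefficients are the $n$ independent integrals of \cite{PKVK07}.
\end{proof}

\begin{rmk}
The next functions of the family govern the precession of the spin. The part of $I_{\lambda,3}$ which
is linear in $S$ is $\la S,\partial_hJ_\lambda(h,p)\ra$. For non-null $p$, we have
$J_\lambda(h,p)=\la p,p\ra\det(1+\lambda h_p)$, where $h_p$ is the compression of $h$ to $p^\perp$.
Whenever $h_p$ has simple spectrum, the gradients $\partial_hJ_\lambda(h,p)$ thus span a Cartan
subalgebra of $\fo(p^\perp)$.
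\end{rmk}

\begin{rmk}
If $S$ is an ordinary commuting variable, the Hamiltonian $I_{0,2}$ describes a spinning test body
with a quadrupole coupled to the curvature. By \eqref{bracket}, it is integrable up to terms cubic in
the spin, in the sense that all the brackets of the $I_{\lambda,m}$ are $O(S^3)$. The constraint
$Sp=0$ is preserved to the same order, because
$\{\varphi,Sp\}=S\,e(\varphi)-(\partial_S\varphi)\,Sp$. For the Kerr metric, conserved quantities at
quadratic order in the spin were found in \cite{CDV23}.
\end{rmk}

\section{Quantization of the hidden symmetries}

From now on, $g$ is an Einstein metric. We are going to show that both formulas \eqref{anomaly} hold
for operators, without any correction of lower degree.

\subsection{The operators $\cK_\lambda$}

\begin{defi}
With the notation \eqref{L} and \eqref{W}, we set
\begin{equation}\label{DefK}
\medbox{\cK_\lambda=\nabla_aK_\lambda^{ab}\nabla_b+\widehat{L_\lambda^a}\,\nabla_a+\widehat{W_\lambda}\ \in\cD .}
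\end{equation}
\end{defi}

The symbol of $\cK_\lambda$ is $I_{\lambda,2}$. On functions, it is the operator of
Theorem~\ref{ThmSK}. For $\lambda=0$, we get
$\Delta:=\cK_0=\nabla^a\nabla_a+\widehat{\la R(S),S\ra}$. This is minus the Hodge Laplacian on forms,
and minus the Lichnerowicz Laplacian on symmetric $2$-tensors.

\begin{ex}
The coefficient of $\lambda^2$ in $\cK_\lambda$ is the analog of Carter's operator. It is obtained
from \eqref{L}, \eqref{W} and \eqref{DefK} by replacing $K_\lambda$, $\dot K_\lambda(S)$ and
$\frac12\ddot K_\lambda(S,S)$ with
$$
h^2+\la h,h\ra,\qquad hS+Sh+2\la h,S\ra,\qquad S^2+\la S,S\ra .
$$
\end{ex}

\begin{lem}\label{LemSA}
The operator $\cK_\lambda$ is formally self-adjoint.
\end{lem}
\begin{proof}
The first and third terms of \eqref{DefK} are self-adjoint, and the second one is so if
$\nabla_aL_\lambda^a=0$. Take $S$ parallel at a point $x$. By \eqref{L}, we have to show that the
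vector field $\dot K_\lambda(S)k$ has zero divergence at $x$. It is the $t$-derivative, at $t=0$, of
$v_t=K_\lambda(h+tS)k$. By \eqref{CKY} and \eqref{skew}, we have at $x$
$$
\nabla v_t=\tfrac12\,\partial_hJ_\lambda(h+tS,k)+K_\lambda(h+tS)\,F .
$$
The first term is skew, and the second is the product of a symmetric and a skew endomorphism. Both
are traceless.
\end{proof}

\subsection{Commutation with the covariant derivative}

\begin{thm}\label{ThmGrad}
On every tensor or spinor bundle, we have
\begin{equation}\label{Kgrad}
\cK_\lambda\nabla-\nabla\cK_\lambda=-2\,\widehat{F_2(S)\kappa_\lambda}.
\end{equation}
In particular, $\cK_\lambda$ commutes with $\nabla$ on the bundles of level at most $1$.
\end{thm}
\begin{proof}
We drop the index $\lambda$. By Corollary~\ref{CorU}, at each point there are $Z_i\in\cN$ and
constants $c_i$ such that $F_2(S)=\sum c_i\la Z_i,S\ra^2Z_i$. Hence
\begin{equation}\label{F2hat}
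\widehat{F_2(S)\kappa}:\ \phi\longmapsto\sum_ic_i\,Z_i\kappa\otimes\widehat Z_i^{\,2}\phi ,
\end{equation}
and this operator vanishes on functions, vectors and spinors.

By Lemma~\ref{LemE} and \eqref{anomaly}, the two sides of \eqref{Kgrad} differ by a vector-valued
element of $\cD$ of degree at most one. In components,
$$
\sE(\cK)_a+2\,\widehat{F_2(S)\kappa}_a=P_a{}^b\nabla_b+\widehat{A_a}+v_a ,
$$
for tensor fields $P$, $A$ and $v$ which do not depend on the bundle. We can therefore determine them
by testing on functions and on gradients. The constant function $1$ gives $v=0$.

\emph{The tensor $P$ is symmetric.} Let $f$ be a function whose Hessian vanishes at a point $x$. At
$x$, the definition \eqref{DefK} gives
$$
P_c{}^b\nabla_bf=(\cK\nabla f-\nabla\cK f)_c
=K^{ab}[\nabla_a,\nabla_c]\nabla_bf-\nabla_c(\dv K)^b\,\nabla_bf+(\widehat W\nabla f)_c .
$$
Each of the three terms is a symmetric endomorphism applied to $\nabla f$. For the first, this is the
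pair symmetry of the curvature. For the second, the Killing equation gives $2\dv K=-\nabla\tr K$. For
the third, a symmetrized product of two skew endomorphisms is symmetric.

\emph{The tensor $P$ vanishes.} For any function $f$, we have
\begin{equation}\label{Hess}
\cK\nabla\nabla f-\nabla\nabla\cK f=\sE(\cK)\nabla f+\nabla\big(\sE(\cK)f\big).
\end{equation}
As $\cK$ commutes with the trace, the trace of the left-hand side is $[\cK,\Delta]f$, which is zero
by Theorem~\ref{ThmSK}. The second-order part of the trace of the right-hand side is
$2P^{ab}\nabla_a\nabla_bf$. Since $P$ is symmetric, $P=0$.

\emph{The tensor $A$ vanishes.} The right-hand side of \eqref{Hess} now reduces to
$(A_a)_{bc}\nabla^cf$. The left-hand side is a symmetric tensor, because $\cK$ commutes with the
exchange of two indices. Thus $(A_a)_{bc}$ is symmetric in $a,b$ and skew in $b,c$, hence zero.
\end{proof}

The case $\lambda=0$ is of the type of the commutator formulas of Semmelmann and Weingart for the
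standard Laplacian \cite{SW19}.

\subsection{Commutation of the operators $\cK_\lambda$}

\begin{thm}\label{ThmComm}
On every tensor or spinor bundle, we have
\begin{equation}\label{KK}
\medbox{[\cK_\lambda,\cK_\mu]=4\,\widehat{T},\qquad T(S)=\la F_3(S),\kappa_\lambda\wedge\kappa_\mu\ra .}
\end{equation}
At each point, $\widehat T$ is a linear combination of cubes $\widehat Z^{\,3}$, with $Z\in\cN$.
\end{thm}
\begin{proof}
We have $T(S)=\frac16\,\cU^{(4)}(S,S,S,\kappa_\lambda\wedge\kappa_\mu)$, so the last assertion follows
from Corollary~\ref{CorU}. In particular $\widehat T$ vanishes on functions and on vectors.

Let $C=[\cK_\lambda,\cK_\mu]-4\widehat T$. By \eqref{anomaly}, it has degree at most $2$. It is
skew-adjoint by Lemma~\ref{LemSA}, whereas the adjoint preserves symbols of degree $2$. Therefore $C$
has degree at most $1$, and can be written $C=\nabla_w+\widehat A+q$, with $w$ a vector field, $A$ a
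section of $\fo(TM)$ and $q$ a function.

On functions, $C=0$ by Theorem~\ref{ThmSK}. This gives $w=0$ and $q=0$. By Theorem~\ref{ThmGrad}, we
then have $A\nabla f=[\cK_\lambda,\cK_\mu]\nabla f=\nabla[\cK_\lambda,\cK_\mu]f=0$ for all functions
$f$. Hence $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
On a bundle of level at most $2$, the cubes $\widehat Z^{\,3}$ vanish, so
$[\cK_\lambda,\cK_\mu]=0$ by Theorem~\ref{ThmComm}. The Killing fields $\kappa_\mu$ preserve $g$ and
$h$, from which $\cK_\lambda$ is naturally built. Thus $[\cK_\lambda,\sL_{\kappa_\mu}]=0$.

Let $\pi\circ\nabla$ be a natural first-order operator between two bundles of level at most $2$. As
$\cK_\lambda$ commutes with $\pi$, Theorem~\ref{ThmGrad} gives
$$
\cK_\lambda\,\pi\nabla-\pi\nabla\,\cK_\lambda=-2\,\pi\,\widehat{F_2(S)\kappa_\lambda} .
$$
This vanishes by \eqref{F2hat} and Lemma~\ref{LemLevel}.

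The Dirac and Rarita--Schwinger operators, the exterior derivative and the codifferential are natural
first-order operators between such bundles. So are $\nabla$ on spinors, the map $Y\mapsto\sL_Yg$ on
vector fields, and the divergence of symmetric $2$-tensors. The Maxwell operator is a composition of
two of them. Finally, if $\Ric=\Lambda g$, the linearization $\cE$ of $g\mapsto\Ric-\Lambda g$ is
given by
\begin{equation}\label{Einstein}
2\,\cE\gamma=-(\Delta+2\Lambda)\gamma+\sL_{\beta(\gamma)}g,\qquad
\beta(\gamma)=\dv\gamma-\tfrac12\nabla\tr\gamma .
\end{equation}
All the operators in this formula commute with $\cK_\lambda$, hence so does $\cE$.
\end{proof}

\begin{rmk}\label{RmkLimit}
The coefficients of $\cK_\lambda$ are polynomial in $g^{-1}$, $h$, the curvature and their covariant
derivatives. They are smooth wherever $g$ and $h$ are, in particular across axes and horizons. By
continuity, Theorem~\ref{ThmB} holds there as well. It also holds for any smooth limit of pairs
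$(g,h)$, for instance when rotation parameters coincide or vanish.
\end{rmk}

\section{Reduction of the field equations}

We now turn to the joint eigenvalue problem. We denote by $\cK^{(j)}$ the coefficient of
$\lambda^{2j}$ in $\cK_\lambda$, so that $\cK^{(0)}=\Delta$. The $N$ operators
$\cK^{(0)},\dots,\cK^{(N-1)}$ and the $N+\varepsilon$ Lie derivatives along the $\partial_{\psi_j}$
form a commuting family of $n$ operators.

\subsection{Completeness of the commuting family}

Let $V$ be a complex bundle of level at most $2$ and of rank $d$. For
$\omega\in\bbC^{N+\varepsilon}$ and $z\in\bbC^N$, consider the system
\begin{equation}\label{joint}
\sL_{\partial_{\psi_j}}\phi=i\omega_j\,\phi\quad(0\leq j<N+\varepsilon),\qquad
\cK^{(j)}\phi=z_j\,\phi\quad(0\leq j<N).
\end{equation}
In a local frame invariant under the $\partial_{\psi_j}$, the first set of equations means that
$\phi=e^{i\omega\cdot\psi}\varphi(x_1,\dots,x_N)$.

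\begin{thm}\label{ThmODE}
Let $\Phi$ be the collection of the derivatives $\partial_x^\nu\varphi$, for $\nu\in\{0,1\}^N$. The
system \eqref{joint} is equivalent to a completely integrable system
\begin{equation}\label{ODE}
\partial_{x_\alpha}\Phi=B_\alpha(x;\omega,z)\,\Phi,\qquad \alpha=1,\dots,N .
\end{equation}
Its local solutions form a space of dimension exactly $2^Nd$.
\end{thm}
\begin{proof}
The operators $\cK^{(j)}-z_j$ induce commuting matrix operators $D_j$ acting on $\varphi$. By
Section~\ref{SecKerr}, their principal symbols, for the usual order, are the scalars
$\sum_\alpha\sigma_\alpha^{(j)}X_\alpha U_\alpha^{-1}\zeta_\alpha^2$. The matrix
$(\sigma_\alpha^{(j)})$ is invertible, as the $x_\alpha^2$ are distinct. These symbols thus form a
regular sequence, and generate the ideal $(\zeta_1^2,\dots,\zeta_N^2)$.

Let $\mathcal A$ be the space of differential operators in $x$ from $\bbC^d$-valued functions to scalar
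functions. The $D_j$ act on $\mathcal A$ by right composition. Since they commute, they define a Koszul
complex, which is filtered by the order. The associated graded complex is the Koszul complex of a
regular sequence, so it is exact in positive degrees. It follows that the graded module of
$\mathcal A/\sum_j\mathcal A D_j$ is $\big(C^\infty[\zeta]/(\zeta_1^2,\dots,\zeta_N^2)\big)^d$.

This quotient is therefore free over the functions, and the components of $\Phi$ give a basis of it.
Let $B_\alpha$ be the matrix of $\partial_{x_\alpha}$ in that basis. As the $\partial_{x_\alpha}$
commute, the system \eqref{ODE} satisfies the Frobenius condition. Its solutions are the morphisms of
modules over the differential operators from the quotient to the functions, that is the solutions of
$D_j\varphi=0$.
\end{proof}

\subsection{Gravitational perturbations}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
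By \eqref{Einstein}, the linearized Einstein equations in de Donder gauge are
$\Delta\gamma=-2\Lambda\gamma$ and $\beta(\gamma)=0$. So we set $z_0=-2\Lambda$, and the separation
constants are $z_1,\dots,z_{N-1}$. Let $\mathcal V_2$ and $\mathcal V_1$ be the spaces of solutions of
\eqref{joint} on a small ball, for symmetric $2$-tensors and for vector fields. By
Theorem~\ref{ThmODE}, they are described by systems \eqref{ODE}, and have dimensions $2^Nn(n+1)/2$
and $2^Nn$.

By Theorem~\ref{ThmB}, $\beta$ maps $\mathcal V_2$ to $\mathcal V_1$. The gauge condition thus amounts to
$2^Nn$ linear equations on the value of $\Phi$ at one point, and it is then satisfied everywhere. It
cuts out a space of solutions of dimension at least $2^Nn(n-1)/2$.

We finally bound the number of pure gauge solutions. The local Killing fields form a
finite-dimensional space, which our commuting operators preserve. We exclude the finitely many
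$(\omega,z)$ that are joint eigenvalues on it. Let $\gamma=\sL_Yg$ be a nonzero element of
$\mathcal V_2$. The operators preserve the span of $Y$ and of the Killing fields, and act on its
quotient by the Killing fields with the eigenvalues $(\omega,z)$. As these do not occur on the Killing
fields, we can correct $Y$ by a Killing field so that $Y\in\mathcal V_1$. Pure gauge solutions
therefore account for at most $2^Nn$ dimensions. At least $2^Nn(n-3)/2$ remain.
\end{proof}

\begin{rmk}
The operators $\cK^{(j)}$ preserve the transverse traceless gauge too. Moreover, any nonzero
finite-dimensional space of solutions which is stable under the commuting family contains a joint
eigenvector, and so meets the solutions of \eqref{ODE}. In Riemannian signature, if $g$ and $h$ extend
smoothly to a closed manifold, the $\cK^{(j)}$ are self-adjoint and commute with the elliptic operator
$\Delta$. The whole spectrum of the Lichnerowicz Laplacian is then carried by solutions of
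\eqref{joint}.
\end{rmk}

\section{Outlook}

We close with three questions left open by this work.

The system \eqref{ODE} replaces the linearized Einstein equations by ordinary differential equations,
but its rank grows quickly with $n$. For Maxwell fields, Lunin's ansatz expresses solutions through a
product of functions of one variable, each solving a scalar equation of order two
\cite{Lun17,KFK18}. Is there such an ansatz for the joint eigenvectors of the $\cK^{(j)}$ on symmetric
$2$-tensors? It would bring the stability problem for generic Myers--Perry black holes to the same
form as for the Kerr metric. A related task is to translate the boundary conditions of quasinormal
modes into conditions on \eqref{ODE}.

We have quantized $I_{\lambda,1}$ and $I_{\lambda,2}$ only. The higher integrals $I_{\lambda,m}$ are
sensitive to the direction of the spin, so their quantizations should distinguish the polarizations
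and split \eqref{ODE} into smaller systems. By \eqref{bracket}, their classical anomalies involve only
the $F_j$ with $j\geq3$. We do not know whether corrections of lower degree appear.

Finally, Theorem~\ref{ThmComm} is valid on all bundles, and the obstruction that it exhibits is a sum
of cubes of root vectors. It vanishes up to level $2$, which covers the fields of supergravity. Beyond
this level, it is natural to ask whether terms of higher degree in the spin, built from the derivatives
of $\cU$, can be added to $\Delta$ so as to restore commutativity.

\end{document}
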